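\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Ghost terms from a single matrix]{Ideals of general forms and ghost
terms from a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be generated by general forms in a polynomial ring with $n$ variables.
Migliore and Mir\'o-Roig proved that, for suitable degrees and any number of
generators between $n+1$ and $2n-2$, the minimal free resolution of $I$ contains
a string of redundant terms that Koszul syzygies do not explain. We give a short
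proof of this theorem which needs neither liaison nor a Lefschetz property. The
redundant terms are the kernel and the cokernel of one explicit matrix, and they
are present because this matrix has a zero column and a zero row. The proof works
over any field and for any complete intersection of the given degrees, and it
determines all the graded Betti numbers. We also give brief proofs of two
companion results, on the degrees in which redundant terms can occur and on the
Weak Lefschetz property in four variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field, let $R=k[x_1,\dots,x_n]$, and let $I=(F_1,\dots,F_r)$ be an
Artinian ideal generated by forms of positive degrees $d_1,\dots,d_r$. Whenever
we speak of general forms, $k$ is understood to be infinite. Write
\[
0\to \mathbb F_n\to\dots\to\mathbb F_1\to R\to R/I\to 0
\]
for the minimal free resolution. A {\em ghost term} is a summand $R(-t)$ common
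to $\mathbb F_i$ and $\mathbb F_{i+1}$. Such a pair cancels in the Hilbert series,
so the Hilbert function cannot detect it. Some ghost terms have an obvious
source, namely the Koszul complex on $F_1,\dots,F_r$. A ghost term is
{\em non-Koszul} if its copies in $\mathbb F_{i+1}$ do not all come from that
complex.

For general forms, Fr\"oberg \cite{froberg} conjectured the Hilbert function of
$R/I$, and Anick \cite{anick} proved the conjecture for $n=3$. Iarrobino
\cite{iarrobino} conjectured that there are no non-Koszul ghost terms. This
turned out to be false. Migliore and Mir\'o-Roig found counterexamples with
$r=n+1$ in \cite{MMR1}, and others are due to Pardue and Richert \cite{PR}. The
case $r=n+1$ is still being studied; see for instance \cite{dannetun}.

The main theorem of \cite{MMR}, Theorem 3.3 there, shows that the failure is
systematic. One starts with a general complete intersection $J$ with no
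generator of degree less than 3, and adds $p$ general forms, $1\le p\le n-2$,
whose degree $c$ is one less than the socle degree of $R/J$. Then $R(-c-j)$ is a
non-Koszul ghost term between $\mathbb F_j$ and $\mathbb F_{j+1}$ for
$p+1\le j\le n-1$.

The only earlier proof that we know is the original one. It obtains the Hilbert
function of $R/I$ from Stanley's theorem \cite{stanley} on the Strong Lefschetz
property, and that of the linked ideal $J:I$ from \cite{DGO}. It then describes
the minimal free resolution of $J:I$, whose ranks are given by a recursion, forms
a dual mapping cone, and checks that nothing splits off. Liaison is also the tool
in the later study of ghost terms in \cite{MMN}.

In Section 2 we replace these steps by the inspection of one matrix. The module
$I/J$ lives in two degrees and has a multiplication table consisting of zeros and
ones. In degree $c+j$ its Koszul complex is therefore a single explicit linear
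map. This map has a zero column because $j\le n-1$, and a zero row because
$j\ge p+1$. The former produces the ghost term in $\mathbb F_{j+1}$ and the
latter produces it in $\mathbb F_j$. The construction of the ideals is entirely
that of \cite{MMR}, and $I/J$ is, up to a shift, the $k$-dual of the ring
$R/(J:I)$ used there. The saving comes from working with $I/J$ directly, one
degree at a time, so that it never has to be resolved.

Sections 3 and 4 are independent of Section 2 and treat two further results of
\cite{MMR}. The first, Theorem 3.15 there, confines non-Koszul syzygies to the two
highest possible degrees when Fr\"oberg's conjecture holds. It was also proved by
Pardue and Richert \cite{PR} and generalized by Diem \cite{diem}. We give a
self-contained version that uses one induction, without claiming a new idea for
it. The second, Proposition 4.3 there, is the Weak Lefschetz property for general
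forms in four variables. It follows in a few lines from the same induction and
Anick's theorem.

\section{Non-Koszul ghost terms along the resolution}

For a graded $R$-module $X$ we set $T_i(X)=\Tor_i^R(X,k)$ and
$\beta_{i,t}(X)=\dim_k T_i(X)_t$. We use two textbook facts (cf.\ \cite{BH}).

\begin{itemize}
\item $T_\bullet(X)$ is the homology of the Koszul complex
$X\otimes_k\bigwedge^\bullet R_1$. We write $e_U$ for the exterior product of the
variables indexed by $U\subset\{1,\dots,n\}$, so that the differential is
$m\otimes e_U\mapsto\sum_{i\in U}\pm\, x_im\otimes e_{U\setminus\{i\}}$.

\item An Artinian complete intersection $B=R/(F_1,\dots,F_n)$ is minimally
resolved by the Koszul complex on $F_1,\dots,F_n$. Its Hilbert series is
$\prod_i(1+z+\dots+z^{d_i-1})$, and its socle is its one-dimensional top
component, of degree $d_1+\dots+d_n-n$.
\end{itemize}

Given generators of $I$, let $\kappa_{i,t}$ be the number of ways to choose $i$
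of them with degrees adding up to $t$. This is the number of copies of $R(-t)$ in
the $i$-th module of their Koszul complex.

\begin{theorem}\label{main}
Let $J=(F_1,\dots,F_n)\subset R$ be any complete intersection with all
$d_i\ge 3$, and put $d=d_1+\dots+d_n$ and $c=d-n-1$. Let $1\le p\le n-2$, let
$F_{n+1},\dots,F_{n+p}$ be forms of degree $c$ that are linearly independent
modulo $J$, and let $I=(F_1,\dots,F_{n+p})$. Then for $p+1\le j\le n-1$,
\[
\beta_{j,c+j}(R/I)>\kappa_{j,c+j}=0
\qquad\hbox{and}\qquad
\beta_{j+1,c+j}(R/I)>\kappa_{j+1,c+j}.
\]
In particular, $R(-c-j)$ is a non-Koszul ghost term between $\mathbb F_j$ and
$\mathbb F_{j+1}$.
\end{theorem}

The Hilbert series gives $\dim (R/J)_c=n>p$, so general forms satisfy the
hypotheses. Hence this statement contains \cite[Theorem 3.3]{MMR}, and for
$p=n-2$ it contains \cite[Corollary 3.4]{MMR}.

\begin{proof}
Let $B=R/J$ and $M=I/J$. Let $\sigma$ span the socle $B_{c+1}$, and let $f_l$ be
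the class of $F_{n+l}$. No non-trivial linear combination of the $f_l$ lies in the
socle, so the $p$ functionals $R_1\to B_{c+1}\cong k$, $L\mapsto Lf_l$, are
linearly independent. After a linear change of variables we therefore have
\[
x_if_l=\delta_{il}\,\sigma\qquad(1\le i\le n,\ 1\le l\le p),
\]
and $f_1,\dots,f_p,\sigma$ is a basis of $M$.

Put $t=c+j$. Since $M=M_c\oplus M_{c+1}$, the degree $t$ part of the Koszul
complex of $M$ consists of the single map
\[
\partial: M_c\otimes{\textstyle\bigwedge^{j}}R_1\longrightarrow
M_{c+1}\otimes{\textstyle\bigwedge^{j-1}}R_1,
\qquad
\partial(f_l\otimes e_U)=
\begin{cases}
\pm\,\sigma\otimes e_{U\setminus\{l\}} & \hbox{if } l\in U,\\
0 & \hbox{if } l\notin U.
\end{cases}
\]
As $j\le n-1$, we can form $f_1\otimes e_{\{2,\dots,j+1\}}$, and $\partial$ kills
it. As $j-1\ge p$, the set $\{1,\dots,j-1\}$ is not of the form
$U\setminus\{l\}$ with $l\le p$, so $\sigma\otimes e_{\{1,\dots,j-1\}}$ is not in
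the image. Thus
\begin{equation}\label{nonzero}
T_j(M)_t=\ker\partial\ne0,\qquad T_{j-1}(M)_t=\coker\partial\neq0,
\end{equation}
and $T_i(M)_t=0$ for all other $i$.

On the other hand, a choice of at most $j$ among $F_1,\dots,F_n$ leaves out at
least $n-j\ge1$ of them, so the chosen degrees add up to at most
\begin{equation}\label{bound}
d-3(n-j)=t+1-2(n-j)<t.
\end{equation}
Hence $T_i(B)_t=0$ for $i\le j$. Every map $T_i(M)_t\to T_i(B)_t$ now has zero
source or zero target, and the long exact sequence of
$0\to M\to B\to R/I\to0$ gives
\begin{equation}\label{sum}
\beta_{i,t}(R/I)=\beta_{i,t}(B)+\beta_{i-1,t}(M)\qquad\hbox{for all } i.
\end{equation}

Finally, all generators have degree at least 3 and $j\ge2$. So a choice of $j$ or
more generators that includes one of the last $p$ has total degree at least
$c+3(j-1)>t$. Therefore $\kappa_{j,t}=\beta_{j,t}(B)=0$ and
$\kappa_{j+1,t}=\beta_{j+1,t}(B)$, and the theorem follows from (\ref{nonzero})
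and (\ref{sum}).
\end{proof}

Counting the zero rows of $\partial$ gives the entire resolution. A binomial
coefficient with negative lower entry is taken to be zero.

\begin{corollary}\label{betti}
In the situation of Theorem \ref{main}, put
\[
b_j=\binom{n-p}{j-1-p},\qquad a_j=p\binom nj-\binom n{j-1}+b_j .
\]
Let $\mathbb H_i$ be the $i$-th module in the Koszul resolution of $R/J$ for
$i<n$, and let $\mathbb H_n=0$. Then
\[
\mathbb F_i\cong\mathbb H_i\oplus R(-c-i+1)^{a_{i-1}}\oplus R(-c-i)^{b_i}
\qquad(1\le i\le n).
\]
\end{corollary}

\begin{proof}
The description of $\partial$ and formula (\ref{sum}) are valid for every integer
$j\le n-1$. The image of $\partial$ is spanned by those $\sigma\otimes e_W$ for
which $W$ does not contain $\{1,\dots,p\}$. Hence $\dim\coker\partial=b_j$, and so
$\dim\ker\partial=a_j$. This settles all degrees $t<c+n$. Since $R/I$ vanishes
beyond degree $c$, the only Tor left is $T_n(R/I)_{c+n}\cong(R/I)_c$, of dimension
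$n-p=b_n$.
\end{proof}

\begin{example}
For five general forms of degrees $3,3,3,3,7$ in four variables, Corollary
\ref{betti} gives the following Betti diagram.

\medskip

\begin{verbatim}
  total:      1     5    10    10     4
  -------------------------------------
      0:      1     -     -     -     -
      1:      -     -     -     -     -
      2:      -     4     -     -     -
      3:      -     -     -     -     -
      4:      -     -     6     -     -
      5:      -     -     -     -     -
      6:      -     1     3     7     1
      7:      -     -     1     3     3
\end{verbatim}

\medskip

\noindent The ghost terms are $R(-9)$ and $R(-10)$. Four of the seven copies of
$R(-9)$ in $\mathbb F_3$ are Koszul syzygies of the cubics, and the other three
come from $\ker\partial$.
\end{example}

\begin{remark}
In \cite[Remark 3.5]{MMR} it is left open how quadric generators of $J$ affect the
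ghost terms in the middle of the resolution. Suppose only that all $d_i\ge2$. The
bound (\ref{bound}) becomes $t+1-(n-j)$, which is less than $t$ for $j\le n-2$.
The last estimate in the proof becomes $c+2(j-1)>t$, which holds for $j\ge3$.
Nothing else changes, so the conclusion of Theorem \ref{main} persists for
$\max\{3,p+1\}\le j\le n-2$, however many quadrics there are.
\end{remark}

\section{The degrees in which ghost terms can occur}

Following \cite{diem}, we call $F_1,\dots,F_r$ {\em regular up to degree $e$} if
the maps
\begin{equation}\label{mult}
\times F_l:[R/(F_1,\dots,F_{l-1})]_{t-d_l}\longrightarrow
[R/(F_1,\dots,F_{l-1})]_t
\end{equation}
are injective for all $l$ and all $t\le e$. Let $\mathbb K$ be the Koszul complex
on $F_1,\dots,F_r$. The next result is a form of the comparison theorems of
\cite{PR} and \cite{diem}. In it $I$ need not be Artinian.

\begin{proposition}\label{koszul}
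Suppose that $F_1,\dots,F_r$ is regular up to degree $e$. Then $R/I$ has a graded
free resolution $\mathbb G$ containing $\mathbb K$ as a subcomplex, with
$\mathbb G_i=\mathbb K_i\oplus\mathbb E_i$, where $\mathbb E_0=\mathbb E_1=0$ and
$\mathbb E_i$ is free and generated in degrees $\ge e+i-1$. Consequently:
\begin{itemize}
\item[(a)] every syzygy of $F_1,\dots,F_r$ of degree $\le e$ is a combination of
Koszul syzygies;
\item[(b)] the natural map $(\mathbb K_i\otimes k)_t\to T_i(R/I)_t$ is bijective
for $t\le e+i-2$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\mathbb G'$, with
summands $\mathbb E_i'$, be such a resolution of $A'=R/(F_1,\dots,F_{r-1})$. The
tensor product $\mathcal C$ of $\mathbb G'$ with the Koszul complex on $F_r$
contains $\mathbb K$. Its only homology is $H_0=R/I$ and
\[
H_1=N:=\ker\big(\times F_r:A'(-d_r)\to A'\big).
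\]
By hypothesis $N$ vanishes in degrees $\le e$. So in its minimal free resolution
$\mathcal P$, the module $\mathcal P_i$ is generated in degrees $\ge e+1+i$.

The sequence $\dots\to\mathcal C_3\to\mathcal C_2\to Z_1(\mathcal C)\to N\to0$ is
exact, where $Z_1$ denotes the cycles. Hence the identity of $N$ lifts to a chain
map $\mathcal P_\bullet\to\mathcal C_{\bullet+1}$. Its mapping cone $\mathbb G$ is
a free resolution of $R/I$ containing $\mathcal C$, with
\[
\mathbb G_i=\mathcal C_i\oplus\mathcal P_{i-2}
=\mathbb K_i\oplus\mathbb E'_i\oplus\mathbb E'_{i-1}(-d_r)\oplus\mathcal P_{i-2}.
\]
The last three summands vanish for $i\le1$ and are generated in degrees
$\ge e+i-1$, as required.

Part (a) holds because $\mathbb E_2$ vanishes in degrees $\le e$. For (b), note
that in degrees $t\le e+i-2$ the terms $i$ and $i+1$ of $\mathbb G\otimes k$ are
those of the subcomplex $\mathbb K\otimes k$, whose differential is zero.
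\end{proof}

An ideal has the {\em Maximal Rank property} if, on the quotient ring,
multiplication by a general form of any degree is injective or surjective in each
degree. We can now recover \cite[Theorem 3.15]{MMR}.

\begin{theorem}\label{top}
Let the Artinian ideal $I$ be minimally generated by general forms
$F_1,\dots,F_r$, and let $c$ be the largest degree in which $R/I$ is non-zero.
Suppose that all ideals of fewer than $r$ general forms in $R$ have the Maximal
Rank property. Then $\mathbb F_1=\bigoplus_l R(-d_l)$, and for $i\ge2$ the module
$\mathbb F_i$ is the direct sum of the summands of $\mathbb K_i$ generated in
degrees $\le c+i-2$ and of copies of $R(-c-i+1)$ and $R(-c-i)$. A non-Koszul
ghost term between $\mathbb F_i$ and $\mathbb F_{i+1}$ must be $R(-c-i)$, and
there is none for $i=1$.
\end{theorem}

\begin{proof}
If $(R/I)_t\ne0$ then none of the maps (\ref{mult}) in degree $t$ is surjective,
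so all of them are injective. Thus the sequence is regular up to degree $c$, and
Proposition \ref{koszul}(b) identifies the generators of $\mathbb F_i$ of degree
$\le c+i-2$. There are none of degree $>c+i$, because $R/I$ vanishes beyond degree
$c$. This gives the shape of $\mathbb F_i$. A ghost term $R(-t)$ between
$\mathbb F_i$ and $\mathbb F_{i+1}$ therefore has $t\le c+i$, and if $t<c+i$ then
all its copies in $\mathbb F_{i+1}$ are Koszul.

It remains to treat $i=1$ and $t=c+1$. Then some generator has degree $c+1$, and
we number it $F_r$. It is non-zero in $A'=R/(F_1,\dots,F_{r-1})$. In particular
$A'_{c+1}\ne0$, so $F_1,\dots,F_{r-1}$ is regular up to degree $c+1$, as above.
Since $\times F_r:A'_0\to A'_{c+1}$ is injective, the same holds for the whole
sequence. By Proposition \ref{koszul}(b) with $e=c+1$, all copies of $R(-c-1)$ in
$\mathbb F_2$ are Koszul.
\end{proof}

\section{A remark on the Weak Lefschetz property}

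Recall that $I$ has the {\em Weak Lefschetz property} if multiplication by a
general linear form on $R/I$ is injective or surjective in each degree. Anick's
theorem \cite{anick} says that all ideals of general forms in three variables
have the Maximal Rank property. The case $n=4$ of the following statement is
therefore unconditional, and it is \cite[Proposition 4.3]{MMR}. The extension to
any $n$ is also pointed out there.

\begin{corollary}
If all ideals of general forms in $n-1$ variables have the Maximal Rank property,
then every ideal $I=(F_1,\dots,F_r)$ of general forms in $R$ has the Weak
Lefschetz property.
\end{corollary}

\begin{proof}
Let $L$ be a general linear form, so that the $F_l$ restrict to general forms in
$R/(L)$. Suppose that $\times L:(R/I)_{t-1}\to(R/I)_t$ is not surjective. Then
$[R/(L,F_1,\dots,F_r)]_t\neq0$. As at the start of the proof of Theorem \ref{top},
the sequence $L,F_1,\dots,F_r$ is regular up to degree $t$. If $G\in R_{t-1}$ and
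$GL\in I$, then $G$ is the coefficient of $L$ in a syzygy of degree $t$ of this
sequence. By Proposition \ref{koszul}(a) the syzygy is a combination of Koszul
syzygies, so $G\in I$. Hence $\times L$ is injective in this degree.
\end{proof}

\end{document}
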